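\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]

\title{A Simple Construction of Progression-Free Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008 Elkin improved the classical construction of Behrend, and proved that
$\{1,2,\ldots,n\}$ has a subset $S$ with no three-term arithmetic progression
and with
$$|S| ~=~ \Omega\left(\frac{n}{2^{2\sqrt{2}\sqrt{\log_2 n}}}\cdot
\log^{1/4} n\right).$$
The known proofs of this bound count lattice points in high-dimensional
regions, or map the integers at random into a high-dimensional torus.

We give a proof that uses only addition with carries and the Pigeonhole
Principle. It is Behrend's argument with a different set of permitted digits,
together with one short lemma on carries. The same proof gives a factor
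$2^{\Omega(\sqrt{\log n})}$ in place of $\log^{1/4} n$.
\end{abstract}

\section{Introduction}

A set of integers is \emph{progression-free} if the equation $x+z=2y$ has no
solution in it with $x\neq z$. We write $\nu(n)$ for the maximum cardinality
of a progression-free subset of $\{1,2,\ldots,n\}$.

The study of $\nu(n)$ goes back to Erd\H{o}s and Tur\'an \cite{ET}. Roth
\cite{Roth} proved that $\nu(n)=o(n)$; for much stronger upper bounds see
Kelley and Meka \cite{KM} and Raghavan \cite{Rag}. In the other direction,
Behrend \cite{Beh}, improving on Salem and Spencer \cite{SS}, obtained large
progression-free sets from the integer points of a sphere. Elkin \cite{Elk}
gained a factor of $\Theta(\sqrt{\log n})$ over Behrend, and proved that
\begin{equation}\label{eq:elkin}
\nu(n) ~=~ \Omega\left(\frac{n}{2^{2\sqrt{2}\sqrt{\log_2 n}}}\cdot
\log^{1/4} n\right).
\end{equation}

Elkin's proof rests on estimates for the number of lattice points in sections
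of a thin annulus. Green and Wolf \cite{GW} found a much shorter proof. It
combines a pairwise independent random map into a torus, a concentration
estimate for the norm, the formula for the volume of a high-dimensional ball,
and the deletion of the progressions that remain.

The bound (\ref{eq:elkin}) also follows from more recent and stronger results.
Building on work of Elsholtz, Proske and Sauermann \cite{EPS} over finite
fields, Hunter \cite{Hun} and Elsholtz, Hunter, Proske and Sauermann
\cite{EHPS} lowered the constant $2\sqrt2$ in the exponent, to about $2.667$
in \cite{EHPS}. Elsholtz and Roth \cite{ER} brought it below $2.607$. These
proofs also use a random map into a torus. In addition, they have to establish
convexity-type inequalities for progressions that wrap around the torus.

In this paper we prove (\ref{eq:elkin}) by working directly with the digits of
integers. There is no torus, no probability, no volume estimate and no
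deletion step, and no outside result is used. Behrend rules out carries by
permitting half of the values of each digit, and hence a quarter of the values
of each pair of digits. We permit slightly more than a quarter of the pairs.
Carries then become possible, but they can be excluded by fixing one
additional integer that has very few possible values. After that, Behrend's
sphere argument applies unchanged. The gain is exponential in the number of
digits, and so every other estimate may be crude.

The idea of treating coordinates in pairs, with density above $1/4$, is due to
\cite{EPS,Hun,EHPS}. The closest precedent is the construction of Hunter
\cite{Hun}, in which a small triangle is used twice and an auxiliary weight is
fixed approximately to control wrap-around; see also the ``doubled part'' of
the planar sets in \cite{ER}. Our set of pairs is a discrete relative of these
sets. Our contribution is a choice of the set and of the weight for which the
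whole verification reduces to a few lines about ordinary carries
(Section~\ref{sec:carry}).

\section{Preliminaries}\label{sec:prel}

All logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm.

If $N\ge n$, then $\{0,\ldots,N-1\}$ is covered by
$\lceil N/n\rceil\le 2N/n$ translates of $\{1,\ldots,n\}$. Hence every
progression-free set $S\subseteq\{0,\ldots,N-1\}$ gives
\begin{equation}\label{eq:cover}
\nu(n) ~\ge~ \frac{n}{2N}\cdot|S|.
\end{equation}

We will take $N=q^{2k}$, and write each $x\in\{0,\ldots,N-1\}$ in base $q$ as
$x=\sum_{j=0}^{2k-1}x_jq^j$, with $0\le x_j<q$. Its \emph{digit vector} is
$v(x)=(x_0,\ldots,x_{2k-1})$. The integer $\|v(x)\|^2$ has at most $2kq^2$
possible values.

Suppose that three such numbers satisfy $x+z=2y$, and perform the additions
$x+z$ and $y+y$ in base $q$. The \emph{net carry} $c_j$ is the carry into
position $j$ in the first addition minus the carry into position $j$ in the
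second. Thus $c_0=0$ and $c_j\in\{-1,0,1\}$. Since the two sums have the same
digits,
\begin{equation}\label{eq:carry}
x_j+z_j-2y_j+c_j ~=~ q\,c_{j+1}\qquad(0\le j<2k).
\end{equation}

\section{Behrend Construction}\label{sec:behrend}

In proving (\ref{eq:elkin}) we may assume that $n>2^{32}$. Set
$$k=\left\lceil\sqrt{(\log n)/2}\,\right\rceil,\qquad q=2^k,\qquad N=q^{2k}.$$
Then $k\ge5$, $N=2^{2k^2}\ge n$, and
\begin{equation}\label{eq:param}
4^kq^2 ~=~ 2^{4k} ~\le~ 16\cdot2^{2\sqrt2\sqrt{\log n}}.
\end{equation}
The following observation is the core of Behrend's argument.

\begin{lemma}[\cite{Beh}]\label{lm:sphere}
Let $x,y,z\in\{0,\ldots,N-1\}$ satisfy $x+z=2y$. If all net carries are zero
and $\|v(x)\|=\|v(y)\|=\|v(z)\|$, then $x=z$.
\end{lemma}

\begin{proof}
By (\ref{eq:carry}), $v(x)+v(z)=2v(y)$. Therefore
\[
\|v(x)-v(z)\|^2=2\|v(x)\|^2+2\|v(z)\|^2-4\|v(y)\|^2=0. \qedhere
\]
\end{proof}

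Behrend applies this to the $N/4^k$ numbers whose digits are all smaller than
$q/2$, for which there are no carries at all. Keeping the most frequent norm
leaves a progression-free set of size at least $N/(2k\cdot4^kq^2)$. By
(\ref{eq:cover}) and (\ref{eq:param}), this misses (\ref{eq:elkin}) only by a
factor of $O(k^{3/2})$. So it is enough to replace the $4$ by any smaller
constant, even at a further cost that is polynomial in $k$.

\section{Our Construction}\label{sec:our}

Write $q=32m$, where $m$ is an integer because $k\ge5$. Let $D$ be the set of
integer pairs $(a,b)$ such that
\begin{equation}\label{eq:D}
0\le a<q,\qquad 0\le 4b-a<2q,\qquad
\text{and \ ($b$ is even \ or \ $b<2m$)}.
\end{equation}
These conditions give $0\le b<3q/4$, so both $a$ and $b$ are base-$q$ digits.

For each $a$, the second condition places $b$ in a half-open interval of
length $q/2$, which contains $q/4$ even integers. This accounts for $q^2/4$
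pairs. In addition, each $b\in\{1,3,\ldots,2m-1\}$ occurs with every
$a\in\{0,\ldots,4b\}$. This gives more than
$4(1+3+\cdots+(2m-1))=4m^2=q^2/256$ further pairs. Hence
\begin{equation}\label{eq:size}
|D| ~\ge~ \frac{65}{64}\cdot\frac{q^2}{4}.
\end{equation}

Let $X$ be the set of all $x\in\{0,\ldots,N-1\}$ such that
$(x_{2i},x_{2i+1})\in D$ for every $0\le i<k$. Then $|X|=|D|^k$. The next
lemma, proved in Section~\ref{sec:carry}, describes the net carries that can
occur in $X$.

\begin{lemma}\label{lm:carry}
Let $x,y,z\in X$ satisfy $x+z=2y$, and let $j<2k$ be an odd position.
\begin{enumerate}
\item[(i)] If $c_j=0$, then $c_{j+1}=0$ and $x_j+z_j=2y_j$.
\item[(ii)] If $c_j\neq0$, then $\min\{x_j,z_j\}<2m$ and $y_j\ge4m$.
\end{enumerate}
\end{lemma}

To detect the second case, we use the convex function $h(b)=\max\{0,4m-b\}$
and the weight
$$H(x) ~=~ h(x_1)+h(x_3)+\cdots+h(x_{2k-1}).$$
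Since $0\le H(x)\le4mk$, the integer $\lfloor H(x)/m\rfloor$ has at most
$4k+1\le5k$ possible values. By the Pigeonhole Principle, there is a set
$S\subseteq X$ on which both $\lfloor H(x)/m\rfloor$ and $\|v(x)\|^2$ are
constant, and which by (\ref{eq:size}) satisfies
\begin{equation}\label{eq:S}
|S| ~\ge~ \frac{|D|^k}{5k\cdot2kq^2}
~\ge~ \frac{(65/64)^k}{10k^2}\cdot\frac{N}{4^kq^2}.
\end{equation}

\begin{lemma}\label{lm:free}
The set $S$ is progression-free.
\end{lemma}

\begin{proof}
Let $x,y,z\in S$ satisfy $x+z=2y$. Any two values of $H$ on $S$ differ by less
than $m$, and so
$$\sum_{j\text{ odd}}\bigl(h(x_j)+h(z_j)-2h(y_j)\bigr)
~=~ H(x)+H(z)-2H(y) ~<~ 2m.$$
A term with $c_j=0$ is non-negative, by Lemma~\ref{lm:carry}(i) and the
convexity of $h$. A term with $c_j\neq0$ exceeds $2m$, by
Lemma~\ref{lm:carry}(ii). Hence $c_j=0$ for every odd $j$. By
Lemma~\ref{lm:carry}(i), and since $c_0=0$, the remaining net carries vanish
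too. Now Lemma~\ref{lm:sphere} gives $x=z$.
\end{proof}

Combining (\ref{eq:cover}), (\ref{eq:param}) and (\ref{eq:S}), we obtain
\begin{equation}\label{eq:final}
\nu(n) ~\ge~ \frac{(65/64)^k}{320\,k^2}\cdot
\frac{n}{2^{2\sqrt2\sqrt{\log n}}}.
\end{equation}
Since $k=\Theta(\sqrt{\log n})$, the first factor is
$2^{\Omega(\sqrt{\log n})}$ for large $n$. In particular it is
$\Omega(\log^{1/4}n)$, and (\ref{eq:elkin}) follows.

\section{Carries in a Pair of Digits}\label{sec:carry}

It remains to prove Lemma~\ref{lm:carry}.

\begin{proof}[Proof of Lemma~\ref{lm:carry}]
Write $(a_x,b_x)=(x_{j-1},x_j)\in D$, and likewise for $y$ and $z$. At
positions $j-1$ and $j$, equation (\ref{eq:carry}) reads
\begin{align}
a_x+a_z-2a_y+c_{j-1} &~=~ q\,c_j, \label{eq:a}\\
b_x+b_z-2b_y+c_j &~=~ q\,c_{j+1}. \label{eq:b}
\end{align}

(i) Let $c_j=0$. Subtracting (\ref{eq:a}) from four times (\ref{eq:b}) gives
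$$4q\,c_{j+1} ~=~ (4b_x-a_x)+(4b_z-a_z)-2(4b_y-a_y)-c_{j-1}.$$
By (\ref{eq:D}), each bracket lies between $0$ and $2q-1$, so the right-hand
side has absolute value at most $4q-1$. Thus $c_{j+1}=0$, and (\ref{eq:b})
becomes $b_x+b_z=2b_y$.

(ii) Let $c_j=\pm1$. Since $q$ is even, (\ref{eq:b}) shows that one of
$b_x,b_z$ is odd. By (\ref{eq:D}), that one is smaller than $2m$. To bound
$b_y$, recall that $0\le a\le4b$ for all $(a,b)\in D$.

If $c_j=-1$, then $8b_y\ge2a_y\ge q-1$ by (\ref{eq:a}).

If $c_j=1$, then $c_{j+1}\le0$ by (\ref{eq:b}), because
$b_x+b_z+1<2m+3q/4+1<q$. Hence $2b_y\ge b_x+b_z$, and so
$8b_y\ge a_x+a_z\ge q-1$ by (\ref{eq:a}).

In both cases $8b_y\ge32m-1$, and as $b_y$ is an integer, $b_y\ge4m$.
\end{proof}

\section{Conclusion}

We have derived Elkin's bound, and the stronger bound (\ref{eq:final}), by
adding one lemma on carries to Behrend's argument. We did not optimize the
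parameters. The proofs of (\ref{eq:S}) and Lemma~\ref{lm:free} are valid for
every $k\ge1$ and every positive multiple $q$ of $32$. Taking
$L=\log(256/65)$, $k=\lceil\sqrt{(\log n)/L}\,\rceil$ and
$q=32\lceil n^{1/(2k)}\rceil$, and applying (\ref{eq:cover}), one gets
$$\nu(n) ~=~ \Omega\left(\frac{n}{2^{2\sqrt{L}\sqrt{\log n}}\cdot\log n}\right),
\qquad 2\sqrt L<2.813<2\sqrt2.$$
This is weaker than the bounds of \cite{Hun,EHPS,ER}. It would be interesting
to know whether their constants can also be reached by a short argument about
digits.

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms
in arithmetical progression. \emph{Proc. Nat. Acad. Sci. U.S.A.},
32:331--332, 1946.

\bibitem{Elk} M.~Elkin. An improved construction of progression-free sets.
\emph{Israel J. Math.}, 184:93--128, 2011. arXiv:0801.4310.

\bibitem{EHPS} C.~Elsholtz, Z.~Hunter, L.~Proske, and L.~Sauermann. Improving
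Behrend's construction: Sets without arithmetic progressions in integers and
over finite fields. arXiv:2406.12290, 2024.

\bibitem{EPS} C.~Elsholtz, L.~Proske, and L.~Sauermann. New lower bounds for
three-term progression free sets in $\mathbb{F}_p^n$. Preprint, 2024.

\bibitem{ER} C.~Elsholtz and A.~Roth. A tower of reducible sets and new lower
bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and in the
integers. arXiv:2611.40206, 2026.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On some sequences of integers.
\emph{J. London Math. Soc.}, 11:261--264, 1936.

\bibitem{GW} B.~Green and J.~Wolf. A note on Elkin's improvement of Behrend's
construction. In \emph{Additive Number Theory}, pages 141--144. Springer,
New York, 2010. arXiv:0810.0732.

\bibitem{Hun} Z.~Hunter. New lower bounds for $r_3(N)$. arXiv:2401.16106, 2024.

\bibitem{KM} Z.~Kelley and R.~Meka. Strong bounds for 3-progressions. In
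\emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, pages
933--973, 2023.

\bibitem{Rag} R.~Raghavan. Improved bounds for 3-progressions.
arXiv:2603.27045, 2026.

\bibitem{Roth} K.~F. Roth. On certain sets of integers. \emph{J. London Math.
Soc.}, 28:104--109, 1953.

\bibitem{SS} R.~Salem and D.~C. Spencer. On sets of integers which contain no
three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. U.S.A.},
28:561--563, 1942.

\end{thebibliography}

\end{document}
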